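# A short proof of the Hug–Schneider classification of local tensor valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hug and Schneider classified the tensor-valued measures on convex bodies that are isometry covariant, locally defined and weakly continuous. We give a short, elementary and complete proof. The basis elements that were constructed with normal cycles are obtained from the ordinary support measures of a body and a stretched copy of it. All other candidates are excluded by a parallelogram law, which comes from two zonoids whose support functions agree on an open set.

## 1. The theorem

Let $n\ge2$, let $\mathcal K^n$ be the space of nonempty compact convex subsets of $\mathbb R^n$ with the Hausdorff metric, and put $\Sigma=\mathbb R^n\times S^{n-1}$. Translations act on the first factor of $\Sigma$, and orthogonal maps act on both. For $K\in\mathcal K^n$ with support function $h_K$, put
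$$F(K,u)=\{x\in K:\langle x,u\rangle=h_K(u)\},\qquad \operatorname{Nor}K=\{(x,u)\in\Sigma:x\in F(K,u)\}.$$
We write $S(V)$ for the unit sphere of a linear subspace $V$, $\mathcal H^k$ for Hausdorff measure, and $\omega_d=\mathcal H^{d-1}(S^{d-1})$.

We identify the space $\mathbb T^p$ of symmetric $p$-tensors with the space of homogeneous polynomials of degree $p$ in $y\in\mathbb R^n$. The symmetric tensor product is then the ordinary product, and $(\vartheta T)(y)=T(\vartheta^{-1}y)$ for $\vartheta\in O(n)$. A vector $x$ is the polynomial $\langle x,y\rangle$. Put $Q(y)=|y|^2$ and $Q_L(y)=|\pi_Ly|^2$, where $\pi_L$ is the orthogonal projection onto the subspace $L$.

For $p\ge0$, let $T_p$ be the vector space of maps $\Gamma$ that assign a tensor $\Gamma(K,\eta)\in\mathbb T^p$ to each $K\in\mathcal K^n$ and each Borel set $\eta\subset\Sigma$, subject to the following conditions.

* **(M)** $\Gamma(K,\cdot)$ is a $\mathbb T^p$-valued measure.
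* **(R)** $\Gamma(\vartheta K,\vartheta\eta)=\vartheta\Gamma(K,\eta)$ for $\vartheta\in O(n)$.
* **(T)** There are $q\le p$ and tensors $\Gamma_{p-i}(K,\eta)\in\mathbb T^{p-i}$ such that $\Gamma(K+t,\eta+t)=\sum_{i=0}^q\Gamma_{p-i}(K,\eta)\,t^i/i!$ for all $t\in\mathbb R^n$.
* **(L)** If $\eta\cap\operatorname{Nor}K=\eta\cap\operatorname{Nor}K'$, then $\Gamma(K,\eta)=\Gamma(K',\eta)$.
* **(C)** $K\mapsto\int\varphi\,d\Gamma(K,\cdot)$ is continuous for every continuous $\varphi:\Sigma\to\mathbb R$ with compact support.

The case $q=0$ of (T) is *translation invariance*, and (C) is *weak continuity*. Call $\Gamma$ *concentrated* if each $\Gamma(K,\cdot)$ is concentrated on $\operatorname{Nor}K$. For such $\Gamma$, (C) extends to all continuous $\varphi$, because a convergent sequence of bodies is uniformly bounded. The basis below consists of concentrated maps, so the theorem holds with either class of test functions.

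For a face $F$ of a polytope $P$, let $L_F$ be the linear subspace parallel to its affine hull, and let $\nu(P,F)=\{u\in S^{n-1}:F\subset F(P,u)\}$. We say that $\Gamma$ *has density* $f$ if, for every polytope $P$,
$$\Gamma(P,\eta)=\sum_{k=0}^{n-1}\ \sum_{\dim F=k}\int_F\int_{\nu(P,F)}\mathbf 1_\eta(x,u)\,f(L_F,x,u)\,\mathcal H^{n-k-1}(du)\,\mathcal H^k(dx).\tag{1}$$
The face $F=P$ is included when $\dim P<n$. The function $f(L,x,u)$ is defined for $L\ne\mathbb R^n$, $x\in\mathbb R^n$ and $u\in S(L^\perp)$, and is required to be continuous for each value of $\dim L$.

On polytopes, the *generalized local Minkowski tensor* $\phi_k^{r,s,j}$ is defined by the density
$$\frac{x^ru^sQ_L^j}{r!\,s!\,\omega_{n-k+s}}\quad\text{if }\dim L=k,\qquad 0\quad\text{otherwise}.$$
All indices are nonnegative integers. Call $(k,j)$ *admissible* if $k\le n-1$, and $j=0$ whenever $k\in\{0,n-1\}$.

**Theorem** (Hug and Schneider [3, Theorem 2.3]). *For $j\le1$, each $\phi_k^{r,s,j}$ has a unique weakly continuous extension to $\mathcal K^n$. The maps*
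$$Q^m\phi_k^{r,s,j},\qquad 2m+2j+r+s=p,\quad (k,j)\text{ admissible},\quad j\le1,$$
*form a basis of $T_p$.*

### Previous work

The theorem is a local analogue of Alesker's classification of tensor valuations [1]. On polytopes, without continuity, the scalar case is due to Glasauer [2] and the tensor case to Schneider [6], with refinements in [3]. There all $j\ge0$ occur. The proof in [3] starts from [6] and has two further main parts.

1. The extension for $j=1$ is constructed by evaluating tensor-valued differential forms on the normal cycle. This uses rectifiable currents, generalized principal curvatures and the continuity theorem for normal cycles.
2. The terms with $j\ge2$ are excluded by lifting tessellations to a paraboloid and estimating the failure of rotational symmetry. The argument splits into cases according to the parity of a leading exponent, whether $2k=n-1$, and whether $n=3$.

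The $SO(n)$ version [4] follows the same strategy, and I know of no other proof. Saienko [5] treats tensor-valued curvature measures under a smoothness assumption. Wannerer [8] solved a related extension problem, for scalar valuations whose weight depends only on $L_F$, using Alesker's irreducibility theorem. His answer, that the weight must be quadratic in the Plücker coordinates, suggests looking for a parallelogram law.

### What is new

The statement is that of [3]. The contribution is to replace its two main parts.

* Part 1 is replaced by the explicit formula (3), which involves only classical support measures.
* Part 2 is replaced by the exact identity (7), proved for all dimensions at once and without error estimates.

We also prove the required polytopal classification, so no result of [3] or [6] is assumed. The face-by-face reduction in Section 3 follows [2, 6]. The induction on $q$ in Section 5 follows [1, 3], and the independence argument is a shortened form of the one in [3].

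### Tools

Besides basic measure theory and the coarea formula for smooth functions, we use the following textbook facts.

**(F1)** [7, §4.2] The support measures $\Lambda_k$, normalized here as $\sigma_k=\omega_{n-k}\Lambda_k$, are the finite measures defined by
$$\mathcal H^n\{x+tu:(x,u)\in\eta\cap\operatorname{Nor}K,\ 0<t\le\rho\}=\sum_{k=0}^{n-1}\frac{\rho^{n-k}}{n-k}\,\sigma_k(K,\eta),\qquad\rho>0.$$
They satisfy (C), and $\sigma_k$ has density $1$ for $\dim L=k$ and $0$ otherwise. By the defining formula, they are concentrated and satisfy (L).

**(F2)** [7, §1.7] The set $F(K,u)$ is the subdifferential of $h_K$ at $u$, and $F(K+K',u)=F(K,u)+F(K',u)$.

**(F3)** [7, §5.3] If $z_1,\dots,z_N$ lie in a $k$-dimensional subspace, the $k$-volume of the zonotope $\sum_i[0,z_i]$ is the sum of the $k$-volumes of the parallelepipeds spanned by $k$ of the $z_i$.

**(F4)** [7, §1.8] Polytopes are dense in $\mathcal K^n$. Hence two maps satisfying (M) and (C) are equal if they agree on polytopes.

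## 2. Existence by stretching

**Proposition 1.** *For $j\le1$, the map $\phi_k^{r,s,j}$ extends to a concentrated element of $T_{r+s+2j}$, and*
$$\phi_k^{r,s,j}(K+t,\eta+t)=\sum_{i=0}^r\phi_k^{r-i,s,j}(K,\eta)\,\frac{t^i}{i!}.\tag{2}$$

*Proof.* Fix $y\in\mathbb R^n$, and let $g$ be the linear map that stretches by the factor $\sqrt{1+|y|^2}$ in the direction of $y$ and fixes $y^\perp$ pointwise. Thus $|gx|^2=|x|^2+\langle x,y\rangle^2$. The homeomorphism
$$\hat g(x,u)=\bigl(gx,\ g^{-\top}u/|g^{-\top}u|\bigr)$$
of $\Sigma$ maps $\operatorname{Nor}K$ onto $\operatorname{Nor}gK$. Define
$$\tau_k^y(K,\eta)=\det g\int_{\hat g\eta}|g^\top u|^{k-n}\,\sigma_k(gK,d(x,u))\;-\;\sigma_k(K,\eta).\tag{3}$$
By (F1), this real-valued map is concentrated and satisfies (M), (L) and (C). We claim that it has density $Q_L(y)$ for $\dim L=k$, and $0$ otherwise.

Let $F$ be a $k$-face of a polytope $P$, and put $L=L_F$. On $L$, the map $g$ multiplies $k$-volume by a factor $J$, given by the Gram determinant
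$$J^2=1+|\pi_Ly|^2=1+Q_L(y).$$
Take orthonormal bases adapted to $L\oplus L^\perp$ in the domain and to $gL\oplus(gL)^\perp$ in the range. Then
$$g=\begin{pmatrix}A&*\\0&B\end{pmatrix},\qquad g^{-\top}=\begin{pmatrix}A^{-\top}&0\\ *&B^{-\top}\end{pmatrix},\qquad|\det A|=J.$$
So $g^{-\top}$ maps $L^\perp$ onto $(gL)^\perp$ and multiplies $(n-k)$-volume by $1/|\det B|=J/\det g$.

For Borel sets $\beta\subset F$ and $\gamma\subset\nu(P,F)$, write $\hat g(\beta\times\gamma)=g\beta\times\gamma'$. The map $g^{-\top}$ sends the sector $\{tu:u\in\gamma,\ 0\le t\le1\}$ onto $\{tu:u\in\gamma',\ 0\le t\le1/|g^\top u|\}$. Computing both volumes in polar coordinates gives
$$\int_{\gamma'}|g^\top u|^{k-n}\,\mathcal H^{n-k-1}(du)=\frac{J}{\det g}\,\mathcal H^{n-k-1}(\gamma).$$
Also $\mathcal H^k(g\beta)=J\,\mathcal H^k(\beta)$. Hence the contribution of $gF$ to the first term of (3) is $J^2$ times the contribution of $F$ to $\sigma_k(P,\cdot)$. Since $J^2-1=Q_L(y)$, the claim follows.

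Let $e_1,\dots,e_n$ be the standard basis. The polarization identity
$$\tau_k^y=\frac14\sum_{i,l=1}^n y_iy_l\bigl(\tau_k^{e_i+e_l}-\tau_k^{e_i-e_l}\bigr)$$
holds on polytopes by the claim, and therefore everywhere by (F4). Thus $\tau_k(K,\eta)(y):=\tau_k^y(K,\eta)$ defines a $\mathbb T^2$-valued measure. With $c=(r!\,s!\,\omega_{n-k+s})^{-1}$, put
$$\phi_k^{r,s,0}(K,\eta)=c\int_\eta x^ru^s\,d\sigma_k(K,\cdot),\qquad \phi_k^{r,s,1}(K,\eta)=c\int_\eta x^ru^s\,d\tau_k(K,\cdot).$$
These maps have the required densities, are concentrated, and satisfy (M), (L) and (C). On polytopes, (R) and (2) follow from (1) and the binomial theorem. They extend to all bodies by (F4). ∎

## 3. Translation invariant maps have densities

**Proposition 2.** *Let $\Gamma$ be translation invariant and satisfy (M), (R) and (L). Then $\Gamma$ is concentrated and has a density of the form*
$$f(L,u)=\sum_{2m+2j+s=p}c_{kmsj}\,Q^mu^sQ_L^j,\qquad k=\dim L,\tag{4}$$
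*with real constants $c_{kmsj}$, where only admissible pairs $(k,j)$ occur.*

*Proof.* **Concentration.** Let $\eta$ be a bounded Borel set disjoint from $\operatorname{Nor}K$. For large $|t|$, the sets $\eta+it$, $i=1,2,\dots$, are pairwise disjoint and miss $\operatorname{Nor}K$. Since $\eta+it$ also misses $\operatorname{Nor}(K+it)$, we have
$$\Gamma(K,\eta+it)=\Gamma(K+it,\eta+it)=\Gamma(K,\eta).$$
The sum over $i$ converges by (M), so $\Gamma(K,\eta)=0$. Countable additivity extends this to unbounded $\eta$.

**The position variable.** Fix a subspace $L$ of dimension $k\le n-1$. Let $\beta\subset L$ and $\gamma\subset S(L^\perp)$ be bounded Borel sets. By (L), the value $\Gamma(P,\beta\times\gamma)$ is the same for all polytopes $P$ with $\beta\times\gamma\subset\operatorname{Nor}P$. Every polytope with $\beta\subset P\subset L$ qualifies.

As a function of $\beta$, this value is countably additive on bounded sets and invariant under translations of $L$. It is therefore a multiple of Lebesgue measure, as one sees first on half-open dyadic cubes. Thus
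$$\Gamma(P,\beta\times\gamma)=\mathcal H^k(\beta)\,a_L(\gamma)\quad\text{whenever }\beta\times\gamma\subset\operatorname{Nor}P.\tag{5}$$
By (M) and (R), $a_L$ is a $\mathbb T^p$-valued measure on $S(L^\perp)$, and
$$a_{\vartheta L}(\vartheta\gamma)=\vartheta a_L(\gamma),\qquad\vartheta\in O(n).\tag{6}$$

**The normal variable.** Give $\mathbb T^p$ an $O(n)$-invariant norm, and let $G=O(L)\times O(L^\perp)$. The total variation of $a_L$ is finite and $G$-invariant, so it is a multiple of $\mathcal H^{n-k-1}$. Hence $a_L$ has a bounded Borel Radon–Nikodym derivative $f_0$ with respect to $\mathcal H^{n-k-1}$.

By (6), $u\mapsto\vartheta^{-1}f_0(\vartheta u)$ is another version of this derivative for each $\vartheta\in G$. By Fubini's theorem, so is the Haar average
$$f_L(u)=\int_G\vartheta^{-1}f_0(\vartheta u)\,d\vartheta.$$
It satisfies $f_L(\vartheta u)=\vartheta f_L(u)$ for every $u$ and every $\vartheta\in G$.

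Fix $u\in S(L^\perp)$ and put $M=L^\perp\cap u^\perp$. The polynomial $T=f_L(u)$ is invariant under $O(L)\times O(M)$. Choose unit vectors $a\in L$ and $b\in M$, taking the zero vector instead if the subspace is trivial. Then
$$T(y)=T\bigl(|\pi_Ly|\,a+|\pi_My|\,b+\langle u,y\rangle u\bigr),$$
and $T(t_1a+t_2b+t_3u)$ is even in $t_1$ and in $t_2$. So $T$ is a polynomial in $Q_L$, $Q_M$ and $u$.

Substitute $Q_M=Q-Q_L-u^2$. Also substitute $Q_L=0$ if $k=0$, and $Q_L=Q-u^2$ if $k=n-1$. This puts $T$ in the form (4). By the equivariance of $f_L$ and by (6), the same coefficients serve for every $u$ and every $L$ of dimension $k$.

Finally, $\operatorname{Nor}P$ is the disjoint union of the sets $\operatorname{relint}F\times\nu(P,F)$. After translating $F$ into $L_F$, formula (5) gives (1) on the Borel product subsets of each such piece. These determine the measure, so (1) holds. ∎

## 4. The parallelogram law

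**Proposition 3.** *Let $\Gamma\in T_p$ be translation invariant, with density $f(L,u)$. Let $W$ be a subspace, let $e\in S(W^\perp)$, and let $v,w$ be linearly independent vectors orthogonal to $W$ and to $e$. Then $D(z)=|z|^2f(W+\mathbb Rz,e)$ satisfies*
$$D(v+w)+D(v-w)=2D(v)+2D(w).\tag{7}$$

*Proof.* Below, $z$ ranges over the four vectors $v,w,v+w,v-w$. The open cone
$$U=\{u\in\mathbb R^n:|\langle z,u\rangle|<\langle e,u\rangle\text{ for all four }z\}$$
contains $e$. Fix a continuous $\varphi:S^{n-1}\to\mathbb R$ with support in $U$, and put
$$\Psi(K)=\int_\Sigma\varphi(u)\,\Gamma(K,d(x,u)),\qquad R(L)=\int_{S(L^\perp)}\varphi(u)f(L,u)\,du.$$
Here and below, $du$ denotes Hausdorff measure on the sphere of integration. The function $R$ is continuous on each Grassmannian. The function $\Psi$ is translation invariant, and it is continuous because $\Gamma$ is concentrated. By (F2) and (L),
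$$h_K=h_{K'}\text{ on }U\quad\Longrightarrow\quad\Psi(K)=\Psi(K').\tag{8}$$

**Step 1: zonotopes.** Let $Z=\sum_i[0,z_i]$ with all $z_i\ne0$, and let $L$ be a subspace of dimension $k\le n-1$. For almost every $u\in S(L^\perp)$, the $z_i$ orthogonal to $u$ are exactly those in $L$. For such $u$, the face $F(Z,u)$ is a translate of $Z_L=\sum_{z_i\in L}[0,z_i]$. It is the only face $F$ with $L_F=L$ and $u\in\nu(Z,F)$ if $\dim Z_L=k$, and otherwise there is no such face.

By (1), the faces with $L_F=L$ therefore contribute $\mathcal H^k(Z_L)R(L)$ to $\Psi(Z)$. With (F3), this gives
$$\Psi(Z)=\sum_I[z_I]\,R(\operatorname{lin}z_I).\tag{9}$$
The sum is over the linearly independent subfamilies $z_I=(z_i)_{i\in I}$ with $|I|\le n-1$, and $[z_I]$ is the volume of the parallelepiped they span, with $[z_\emptyset]=1$.

Let $l=\dim W$, and let $C$ be the cube spanned by an orthonormal basis of $W$, with $C=\{0\}$ if $l=0$. Suppose $Z\subset W^\perp$. By (9), $\Psi(\lambda Z+\mu C)$ is a polynomial of degree less than $n$ in $\lambda,\mu>0$. Denote its coefficient of $\lambda\mu^l$ by $\Psi'(Z)$. This coefficient comes from the subfamilies consisting of one $z_i$ and all generators of $C$, so
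$$\Psi'(Z)=\sum_i|z_i|\,R(W+\mathbb Rz_i).\tag{10}$$

Pointwise convergent polynomials of bounded degree converge coefficientwise. Hence the coefficient $\Psi'(Z)$ is also defined for every zonoid $Z\subset W^\perp$, that is, every limit of zonotopes in $W^\perp$, and is the limit of the corresponding sums (10). In particular, $\Psi'$ is Minkowski additive.

**Step 2: two zonoids that agree locally.** Define the zonoid $Z_z=\int_{-1}^1[0,z-te]\,dt$ as the limit of its Riemann sums. For $u\in U$,
$$h_{Z_z}(u)=\int_{-1}^1\max\{0,\langle z-te,u\rangle\}\,dt=\frac{\langle z+e,u\rangle^2}{2\langle e,u\rangle}.$$
Expanding the squares shows that the bodies
$$Z_{v+w}+Z_{v-w}+(2w+e)\qquad\text{and}\qquad 2Z_v+2Z_w$$
have the same support function on $U$. This remains true after multiplying both by $\lambda$ and adding $\mu C$. By (8), translation invariance and additivity,
$$\Psi'(Z_{v+w})+\Psi'(Z_{v-w})=2\Psi'(Z_v)+2\Psi'(Z_w).\tag{11}$$

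**Step 3: localization at $e$.** Passing to the limit in (10) gives
$$\Psi'(Z_z)=\int_{-1}^1|z-te|\,R\bigl(W+\mathbb R(z-te)\bigr)\,dt.$$
On $U'=U\cap S(W^\perp)$, put
$$t(u)=\frac{\langle z,u\rangle}{\langle e,u\rangle}\in(-1,1),\qquad z_u=z-t(u)e.$$
The level set $\{t(u)=t\}$ is the part in $U$ of the sphere over which $R(W+\mathbb R(z-te))$ integrates. The Euclidean gradient of $t(u)$ is $z_u/\langle e,u\rangle$. It is nonzero and orthogonal to $W$ and to $u$, hence tangent to $S(W^\perp)$. The coarea formula on $U'$ yields
$$\Psi'(Z_z)=\int_{U'}\varphi(u)D_u(z)\,du,\qquad D_u(z):=\frac{|z_u|^2f(W+\mathbb Rz_u,u)}{\langle e,u\rangle}.$$
By (11), the continuous function
$$u\longmapsto D_u(v+w)+D_u(v-w)-2D_u(v)-2D_u(w)$$
on $U'$ integrates to zero against every continuous $\varphi$ supported in $U$. It therefore vanishes. Since $D_e(z)=D(z)$, its value at $u=e$ gives (7). ∎

## 5. Proof of the theorem

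By Proposition 1, the extensions exist and the listed maps belong to $T_p$. The extensions are unique by (F4).

**Linear independence.** A map has at most one density. Indeed, given $L$ and $x$, apply (1) to a polytope $P$ with $L_P=L$ and $x\in\operatorname{relint}P$. On $\operatorname{relint}P\times S(L^\perp)$, only the face $F=P$ contributes, and continuity determines $f(L,x,u)$.

A linear relation among the listed maps thus gives, for each $k$, a relation among the polynomials $Q^mx^ru^sQ_L^j$ with $\dim L=k$. Fix $L$ and $u$. Scaling $x\ne0$ separates the different $r$, and then $x^r$ cancels. The polynomials $Q$ and $u$ are algebraically independent, and so are $Q,u,Q_L$ when $1\le k\le n-2$, because in each case their joint range has nonempty interior. Hence all coefficients vanish.

**Spanning in the translation invariant case.** Let $\Gamma\in T_p$ be translation invariant, with density (4). We show that $c_{kmsj}=0$ for $j\ge2$. By admissibility, we may assume $1\le k\le n-2$. We can then choose orthonormal vectors $a,b,e$ and a subspace $W$ of dimension $k-1$ orthogonal to them.

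Fix $\xi,\zeta\in\mathbb R$ and $y=\xi a+\zeta e$. For a unit vector $z\in\operatorname{lin}\{a,b\}$, we have $Q_{W+\mathbb Rz}(y)=\xi^2\langle z,a\rangle^2$. Therefore
$$D(z)(y)=H(\langle z,a\rangle^2),\qquad H(t):=\sum_{m,s,j}c_{kmsj}\,(\xi^2+\zeta^2)^m\zeta^s\xi^{2j}\,t^j.$$
Apply (7) to $v=\sqrt t\,a$ and $w=\sqrt{1-t}\,b$, where $0<t<1$. Since $D$ is homogeneous of degree two, we obtain
$$H(t)=tH(1)+(1-t)H(0).$$
So $H$ is affine. For each $j\ge2$, it follows that
$$\sum_{m,s}c_{kmsj}\,(\xi^2+\zeta^2)^m\zeta^s=0\qquad\text{for all }\xi\ne0\text{ and all }\zeta,$$
and hence $c_{kmsj}=0$. Thus $\Gamma$ agrees on polytopes with a linear combination of the listed maps having $r=0$. By (F4), it agrees with that combination everywhere.

**Spanning in general.** We use induction on $q$ in (T). The case $q=0$ has just been proved. Let $q\ge1$ and put $\Gamma^*=\Gamma_{p-q}$. Taking a $q$-th difference in (T) gives
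$$\Gamma^*(K,\eta)\,t^q=\sum_{i=0}^q(-1)^{q-i}\binom qi\,\Gamma(K+it,\eta+it).$$
For $t\ne0$, multiplication by $t^q$ is an injective linear map, so $\Gamma^*$ inherits (M), (L) and (C). Replacing $(K,\eta,t)$ by $(\vartheta K,\vartheta\eta,\vartheta t)$ shows that it inherits (R). Comparing the terms of degree $q$ in $t$ in the two expansions of $\Gamma(K+t_0+t,\eta+t_0+t)$ gives $\Gamma^*(K+t_0,\eta+t_0)=\Gamma^*(K,\eta)$.

By the translation invariant case in rank $p-q$,
$$\Gamma^*=\sum b_{kmsj}\,Q^m\phi_k^{0,s,j},$$
with $(k,j)$ admissible, $j\le1$ and $2m+2j+s=p-q$. By (2), the map
$$\Gamma-\sum b_{kmsj}\,Q^m\phi_k^{q,s,j}\in T_p$$
satisfies (T) with $q-1$ in place of $q$. The induction hypothesis completes the proof. ∎

**Remark.** The support measures are valuations in $K$ [7, §4.2], so formula (3) shows that $\tau_k$ is one too. Hence $K\mapsto\Gamma(K,\eta)$ is a valuation for every $\Gamma\in T_p$ and every Borel set $\eta$.

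## References

1. S. Alesker, *Description of continuous isometry covariant valuations on convex sets*, Geom. Dedicata 74 (1999), 241–248.
2. S. Glasauer, *A generalization of intersection formulae of integral geometry*, Geom. Dedicata 68 (1997), 101–121.
3. D. Hug and R. Schneider, *Local tensor valuations*, Geom. Funct. Anal. 24 (2014), 1516–1564; arXiv:1309.3998.
4. D. Hug and R. Schneider, *Rotation covariant local tensor valuations on convex bodies*, Commun. Contemp. Math. 19 (2017); arXiv:1606.06028.
5. M. Saienko, *Tensor-valued valuations and curvature measures in Euclidean spaces*, PhD thesis, University of Frankfurt, 2016.
6. R. Schneider, *Local tensor valuations on convex polytopes*, Monatsh. Math. 171 (2013), 459–479.
7. R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.
8. T. Wannerer, *On the extendability by continuity of angular valuations on polytopes*, J. Funct. Anal. 279 (2020); arXiv:1907.11606.
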